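\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newcommand\asc{\operatorname{asc}}
\newcommand\des{\operatorname{des}}
\newcommand\Tut{\mathcal{T}}
\newcommand\Big{}
\begin{document}

\title{Chip-firing game and two-variable Tutte polynomials for\\ Eulerian digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Perrot and Pham showed that the level generating function $\Tut_G(y)$ of the recurrent configurations of an Eulerian digraph does not depend on the sink, and that it extends the partial Tutte polynomial $T_G(1,y)$. They asked for an extension in two variables and suggested two routes, one through vertex contractions and one through bridges. We follow both routes to the end. The Tutte polynomial satisfies a recursion that uses only vertex contractions, and exactly one extension of $\Tut_G(y)$ satisfies it. This extension is also the only one that has a subgraph expansion based on reachability and obeys deletion--contraction. It turns out to be a specialization of the $B$-polynomial of Awan and Bernardi. The second route gives a different sink-independent extension of both $\Tut_G(y)$ and $T_G(x,y)$, with non-negative integer coefficients. No polynomial combines the properties of the two. We also prove the conjecture of Perrot and Pham on the ideal generated by the Tutte polynomials of vertex contractions.

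\medskip\noindent
\textbf{Keywords.} Chip-firing game, Eulerian digraph, feedback arc set, recurrent configuration, reliability polynomial, Sandpile model, Tutte polynomial.
\end{abstract}

\section{Introduction}

Several analogues of the Tutte polynomial have been proposed for directed graphs (digraphs), the cover polynomial of Chung and Graham \cite{CG95} among them. The Chip-firing game suggests a test for such proposals. By a theorem of Merino L\'opez \cite{Mer97}, the recurrent configurations of an undirected graph, counted by level, give $T_G(1,y)$. Perrot and Pham \cite{PP16} proved that on an Eulerian digraph the same count gives a polynomial $\Tut_G(y)$ that does not depend on the sink. A Tutte polynomial for Eulerian digraphs should therefore equal $T_G(x,y)$ on undirected graphs and $\Tut_G(y)$ on the line $x=1$.

The last section of \cite{PP16} contains two conjectures and asks for such a polynomial. The first conjecture, on strongly connected digraphs, was proved by Chan \cite{Cha18}. He also identified $\Tut_G(y)$, up to a power of $y$, with the greedoid polynomial of \cite{BKL85}. T\'othm\'er\'esz \cite{Tot22} then expressed it through a root polytope, which shows that it depends only on the oriented matroid of $G$. These results concern one variable.

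In another direction, Awan and Bernardi \cite{AB20} counted the colorings of a digraph by ascents and descents. Their $B$-polynomial extends the Tutte polynomial to all digraphs, and they give an infinite family of invariants that do so. Agreement on undirected graphs is thus far from singling out one polynomial. They also remark that the number of oriented spanning trees of a general digraph cannot be read off $B$. For an Eulerian digraph this number is $\Tut_G(1)$.

In this paper we show that the Chip-firing game does single out one polynomial. Perrot and Pham proposed to look for a recursive formula for $T_G(x,y)$ built from vertex contractions, since these preserve the class of Eulerian digraphs. We give such a formula and prove that exactly one extension of $\Tut_G(y)$ satisfies it (Theorem \ref{vertex}). A second characterization, by subgraph expansions, leads to the same polynomial (Theorem \ref{expansion}). Up to a power of $y$, it is the specialization $T^{(1)}$ of $B$ defined in \cite{AB20}. The polynomial itself is therefore not new. What is new is that it contains the level generating function, and that it is forced.

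Its coefficients are in general neither integral nor non-negative, so they cannot count objects by activities. The other suggestion of \cite{PP16} was to use directed bridges. We prove that the rules for loops, bridges and pairs of reverse arcs remain consistent when bridges receive the weight $x$. They define an extension with non-negative integer coefficients (Theorem \ref{positive}).

The scope of these results should be stated plainly. They answer the two-variable question and the second conjecture of \cite{PP16}. They do not give a single polynomial with all the virtues of the Tutte polynomial, and Corollary \ref{nogo} shows that none exists. The polynomial of Theorem \ref{positive} does not involve $x$ on digraphs to which none of the rules applies. We were also unable to decide whether $\Tut_G(y)$ is unimodal.

Section \ref{s:rec} relates recurrent configurations to reachability, and Section \ref{s:cyc} gives two descriptions of $\Tut_G(y)$ without a sink. Section \ref{s:vertex} treats vertex contractions and Section \ref{s:bridge} treats bridges. Section \ref{s:ideal} proves the conjecture, and Section \ref{s:open} lists what remains open.

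\section{Recurrent configurations and reachability}
\label{s:rec}

A digraph $G=(V,A)$ may have loops and multiple arcs, and we write $n=|V|$. The tail and the head of an arc $e$ are $e^-$ and $e^+$. We call $G$ \emph{balanced} if each vertex has equal in-degree and out-degree, and \emph{Eulerian} if it is also connected. Every component of a balanced digraph is strongly connected, and as many arcs enter any set of vertices as leave it.

Two arcs are \emph{reverse} if the tail of each is the head of the other. An undirected graph is viewed as a digraph by replacing each loop by one loop and each other edge by two reverse arcs. For a set $F$ of arcs, $G_{\backslash F}$ and $G_{/F}$ denote deletion and contraction. For a non-empty set $W$ of vertices, $G_{/W}$ is obtained by identifying the vertices of $W$ and keeping all arcs. For a partition $\pi$ of $V$, the digraph $G_{/\pi}$ is obtained by doing this in each block.

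Let $G$ be Eulerian with sink $s$. A configuration $c:V\setminus\{s\}\to\mathbb N$ is \emph{stable} if $c(v)<\deg^+(v)$ for all $v\ne s$. We then put $b_c(v)=\deg^+(v)-1-c(v)$. The only fact about the game that we need is the Burning algorithm.

\begin{lem}[\cite{Dha90,HLMPPW08}]
\label{burn}
A stable configuration $c$ is recurrent if and only if the vertices can be listed, starting with $s$, so that every $v\neq s$ receives more than $b_c(v)$ arcs from earlier vertices.
\end{lem}

Call a map $b:V\setminus\{s\}\to\mathbb N$ \emph{burnable} if it admits such a listing. A burnable map satisfies $b(v)<\deg^+(v)$, so it is $b_c$ for a unique recurrent $c$. Write $|b|=\sum_v b(v)$ and
$$h_G(u)=\sum_{b\text{ burnable}}u^{|b|}.$$

Let $\kappa(\overline G)$ be the minimum of $\deg^+(s)+\sum_v c(v)$ over the recurrent configurations of $\overline G$, the digraph $G$ without its loops. It equals the minimum size of a feedback arc set of $\overline G$ \cite{PP15}. The \emph{level} of a recurrent configuration $c$ of $G$ is $\deg^+(s)+\sum_v c(v)-\kappa(\overline G)$, and $\Tut_G(y)=\sum_c y^{level(c)}$. With $a(G)=|A|-\kappa(\overline G)$ we get
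\begin{equation}
\label{Th}
\Tut_G(y)=y^{a(G)-n+1}\,h_G(1/y).
\end{equation}
For an undirected graph, $a(G)$ is the number of edges.

Now declare each arc \emph{closed} with probability $u$ and \emph{open} otherwise, independently. Let $R_G(u)$ be the probability that every vertex can be reached from $s$ along open arcs. The next lemma is known \cite{BKL85,Cha18}, and we include a short proof.

\begin{lem}
\label{rel}
$R_G(u)=(1-u)^{n-1}h_G(u)$.
\end{lem}

\begin{proof}
Fix an order on $A$ and start with $S=\{s\}$. As long as there is an unexamined arc leaving $S$, examine the first one, and add its head to $S$ if it is open. The final set $S$ consists of the vertices reachable from $s$.

The outcomes of the examinations are independent. We may therefore give each $v\ne s$ its own infinite sequence of trials, and let the $j$-th examined arc with head $v$ use the $j$-th trial of $v$. Let $b(v)$ be the number of closed trials of $v$ before its first open one. A given map $b$ occurs with probability $(1-u)^{n-1}u^{|b|}$.

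If the process ends with $S=V$, the order of insertion shows that $b$ is burnable. Otherwise every $v\notin S$ receives at most $b(v)$ arcs from the final set $S$. In any listing that starts with $s$, the first vertex outside $S$ then violates the condition of Lemma \ref{burn}.
\end{proof}

\section{Two descriptions without a sink}
\label{s:cyc}

An arc is an \emph{ascent} of an ordered partition $\pi=(B_1,\dots,B_k)$ of $V$ if it goes from $B_i$ to $B_j$ with $i<j$. Let $\asc(\pi)$ be the number of ascents. Moving $B_1$ to the last position removes the ascents leaving $B_1$ and creates the ascents entering $B_1$. In a balanced digraph these are equally many. Hence $\asc(\pi)$ depends only on the class of $\pi$ under rotation. We call such a class a \emph{cyclic partition} and write $|\pi|$ for its number of blocks.

\begin{lem}
\label{cyc}
If $G$ is Eulerian then $R_G(u)=\sum_\pi(-1)^{|\pi|-1}u^{\asc(\pi)}$, where $\pi$ runs over the cyclic partitions of $V$.
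\end{lem}

\begin{proof}
Fix the states of the arcs. Let $\mathcal S$ be the family of proper subsets of $V$ that contain $s$ and are left by no open arc. Consider the sum of $(-1)^j$ over all chains $S_1\subsetneq\dots\subsetneq S_j$ in $\mathcal S$, including the empty chain.

If every vertex is reachable, then $\mathcal S$ is empty and the sum is $1$. Otherwise the reachable set is the least member of $\mathcal S$. Adding it to a chain, or removing it, is a sign-reversing involution, so the sum is $0$.

Chains of proper subsets containing $s$ correspond to ordered partitions with $s$ in the first block, and hence to cyclic partitions. A chain lies in $\mathcal S$ exactly when all ascents of its partition are closed. Taking expectations gives the formula.
\end{proof}

Alternating sums of this type are classical in M\"obius inversion. They also appear in Reineke's formula for quiver moduli \cite{Rei03}.

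A \emph{circulation} is a vector in $\mathbb Z^A$ whose inflow and outflow agree at each vertex. Two digraphs \emph{have the same circulations} if some bijection between their arcs identifies their sets of circulations. The following is due to T\'othm\'er\'esz \cite{Tot22}. The proof below is an elementary form of her root polytope description.

\begin{lem}
\label{lattice}
Two Eulerian digraphs with the same circulations have the same polynomial $R$.
\end{lem}

\begin{proof}
Call $w,w'\in\mathbb N^A$ equivalent if $w-w'$ is orthogonal to all circulations. This means that $w'(e)=w(e)+\varphi(e^-)-\varphi(e^+)$ for some $\varphi:V\to\mathbb Z$ with $\varphi(s)=0$. The all-ones vector is a circulation, so equivalent vectors have the same sum of entries.

We claim that each class contains exactly one vector whose zero arcs connect $s$ to every vertex. For existence, let $\varphi$ be the distance from $s$ for the lengths $w$. For uniqueness, suppose that $w$ and $w'$ both have the property. Summing $w'$ along a $w$-zero path from $s$ to $v$ gives $\varphi(v)\le0$. Summing $w$ along a $w'$-zero path gives $\varphi(v)\ge0$. Hence $w=w'$.

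The generating function of the classes by sum of entries is therefore $\sum_F (u/(1-u))^{|A\setminus F|}$, where $F$ runs over the arc sets connecting $s$ to every vertex. This equals $R_G(u)/(1-u)^{|A|}$, and it depends only on the circulations.
\end{proof}

\section{The extension determined by vertex contractions}
\label{s:vertex}

It is convenient to use the variables $q=(x-1)(y-1)$ and $u=1/y$ of the Potts model.

\begin{defi}
Suppose that a polynomial $\mathcal P_G(x,y)\in\mathbb Q[x,y]$ is attached to each Eulerian digraph $G$. Its \emph{Potts form} is
$$\mathcal Z_G(q,u)=q\,u^{a(G)}\left(\frac{1-u}{u}\right)^{n-1}\mathcal P_G\!\left(1+\frac{qu}{1-u},\,\frac1u\right)\in\mathbb Q(u)[q].$$
The family is an \emph{extension} of $\Tut$ if $\mathcal P_G(1,y)=\Tut_G(y)$ for all $G$.
\end{defi}

By (\ref{Th}) and Lemma \ref{rel}, being an extension means that the coefficient of $q$ in $\mathcal Z_G$ is $R_G(u)$. By the Fortuin--Kasteleyn identity, the Potts form of the Tutte polynomial of a connected undirected graph counts its $q$-colorings, with weight $u$ for each edge whose ends have different colors.

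\medskip
\textbf{Key observation.} The colorings that use the last color can be counted by inclusion--exclusion. The Potts form of the Tutte polynomial therefore satisfies
\begin{equation}
\label{V}\tag{V}
q\,\bigl(\mathcal Z_G(q,u)-\mathcal Z_G(q-1,u)\bigr)=\sum_{\emptyset\ne W\subseteq V}(-1)^{|W|+1}\,\mathcal Z_{G_{/W}}(q,u).
\end{equation}
This formula involves no deletion, so it makes sense for Eulerian digraphs. For each $G$ it leaves only one coefficient undetermined, and the Chip-firing game supplies that coefficient.

For a digraph $G$ and a positive integer $q$, let
$$Z_G(q,u)=\sum_{f:V\to\{1,\dots,q\}}u^{\asc(f)},\qquad \asc(f)=|\{e\in A: f(e^-)<f(e^+)\}|.$$
This is $B_G(q,u,1)$ in the notation of \cite{AB20}. An ordered partition with $k$ blocks comes from $\binom qk$ colorings, and a cyclic partition with $k$ blocks comes from $k$ ordered partitions. Write $(q)_k=q(q-1)\cdots(q-k+1)$. For balanced $G$ we obtain
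\begin{equation}
\label{Zcyc}
Z_G(q,u)=\sum_{\pi\text{ cyclic}}\frac{(q)_{|\pi|}}{(|\pi|-1)!}\,u^{\asc(\pi)}.
\end{equation}

\begin{theo}
\label{vertex}
There is exactly one extension of $\Tut$ whose Potts form satisfies {\rm(\ref{V})} on all Eulerian digraphs. It is
$$\mathbf T_G(x,y)=\frac{y^{a(G)}}{(x-1)(y-1)^n}\,Z_G\bigl((x-1)(y-1),\,1/y\bigr),$$
and it equals $T_G(x,y)$ when $G$ is undirected.
\end{theo}

\begin{proof}
We first check that $\mathbf T_G$ is a polynomial, as is done for $T^{(1)}$ in \cite{AB20}. Expand $u^{\asc(f)}$ as the sum of $(u-1)^{|F|}$ over the sets $F$ of ascents of $f$. The number of colorings that ascend on a given set $F$ is a product over the components of $(V,F)$. Each factor is a polynomial in $q$ that vanishes at $q=0$, and there are at least $\max(1,n-|F|)$ factors. Hence $q$ divides $Z_G$, and $(1-u)^{n-k}$ divides the coefficient of $q^k$. The ascents of a coloring form an acyclic set, so $Z_G$ has degree at most $a(G)$ in $u$. Together these facts show that $\mathbf T_G\in\mathbb Q[x,y]$.

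The Potts form of $\mathbf T_G$ is $Z_G$. The coefficient of $q$ in $(q)_k/(k-1)!$ is $(-1)^{k-1}$. By (\ref{Zcyc}) and Lemma \ref{cyc}, the coefficient of $q$ in $Z_G$ is $R_G$, so $\mathbf T$ is an extension. If $G$ is undirected, each edge with differently colored ends gives exactly one ascent. Hence $\mathbf T_G=T_G$.

We now prove (\ref{V}) for positive integers $q$, which suffices. The polynomial $Z_{G_{/W}}(q,u)$ counts the colorings of $G$ that are constant on $W$. Adding $1$ modulo $q$ to all colors preserves the cyclic partition, and hence the number of ascents. So $Z_{G_{/W}}(q,u)/q$ counts the colorings that equal $q$ on $W$. By inclusion--exclusion, the right side of (\ref{V}) divided by $q$ counts the colorings that use the color $q$. This count is $Z_G(q,u)-Z_G(q-1,u)$.

For uniqueness, let $\mathcal Z$ be the Potts form of another solution, and argue by induction on $n$. The terms with $|W|\ge2$ agree for $\mathcal Z$ and $Z$, and $G_{/W}=G$ when $|W|=1$. The difference $D=\mathcal Z_G-Z_G$ thus satisfies
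$$(q-n)D(q)=q\,D(q-1).$$
Substituting $q=0,1,\dots,n-1$ in turn shows that $D$ vanishes at these points. So $D=(q)_nE$ for a polynomial $E$, and the equation becomes $E(q)=E(q-1)$. Hence $E$ does not depend on $q$. The coefficient of $q$ is zero in $D$ and non-zero in $(q)_n$, which forces $E=0$.
\end{proof}

The two-variable polynomial can be written directly in terms of the Chip-firing games on the vertex contractions of $G$.

\begin{cor}
Let $\mu$ be the M\"obius function of the lattice of partitions of $V$, ordered by refinement. For every Eulerian digraph $G$,
$$Z_G(q,u)=\sum_{\sigma\le\tau}\frac{(-1)^{|\sigma|-1}(q)_{|\sigma|}}{(|\sigma|-1)!}\;\mu(\sigma,\tau)\,(1-u)^{|\tau|-1}\,h_{G_{/\tau}}(u).$$
\end{cor}

\begin{proof}
Let $C_\sigma$ be the sum of $u^{\asc(\pi)}$ over the cyclic orders $\pi$ on the blocks of $\sigma$. Lemma \ref{cyc} gives $R_{G_{/\sigma}}=\sum_{\tau\ge\sigma}(-1)^{|\tau|-1}C_\tau$. Apply M\"obius inversion, substitute in (\ref{Zcyc}), and use Lemma \ref{rel}.
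\end{proof}

Let $e,e'$ be reverse arcs. Exactly one of them ascends when their ends have different colors, and neither does otherwise. As noted in \cite{AB20}, the family $Y=Z$ therefore satisfies
\begin{equation}
\label{D}\tag{D}
Y_G=u\,Y_{G_{\backslash\{e,e'\}}}+(1-u)\,Y_{G_{/\{e,e'\}}}.
\end{equation}

The Potts form of the Tutte polynomial is also the expectation of $q^{k}$, where $k$ is the number of components of the open subgraph. In a digraph, the natural substitute for the partition into components is the reachability relation. The second characterization says that every function of this relation which respects (\ref{D}) leads back to $Z$.

\begin{theo}
\label{expansion}
Let $Y$ be an isomorphism invariant of balanced digraphs with values in $\mathbb Q(q,u)$. Suppose that:
\begin{itemize}
\item[1.] for each vertex set $V$ there is a function $\phi$ on the preorders of $V$ such that every balanced $G=(V,A)$ satisfies
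$$Y_G=\sum_{F\subseteq A}(1-u)^{|F|}u^{|A\setminus F|}\,\phi(\rho_F),$$
where $\rho_F$ is the reachability relation of $(V,F)$;
\item[2.] $Y$ satisfies {\rm(\ref{D})};
\item[3.] $Y_G=q^n$ when $G$ has no arcs.
\end{itemize}
Then $Y=Z$. Conversely, $Z$ has these three properties.
\end{theo}

\begin{proof}
For the converse, note that $u^{\asc(f)}$ is the probability that no open arc ascends. So we may take for $\phi(\rho)$ the polynomial that counts the colorings with $f(v)\ge f(v')$ for all $(v,v')\in\rho$.

Now let $Y$ be as stated. By property 1, loops do not affect $Y$. We identify a loopless balanced digraph on $V$ with its vector $w$ of arc multiplicities. These vectors form a monoid under addition. For a preorder $\rho$, put
$$\chi_\rho(w)=\sum_{(v,v')\notin\rho}w(v,v').$$
The probability that all open arcs lie in $\rho$ is $u^{\chi_\rho(w)}$. By M\"obius inversion, $\phi(\rho')=\sum_{\rho\supseteq\rho'}\psi(\rho)$ for some function $\psi$. Collecting the preorders that give the same function $\chi$ on the monoid, we get
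$$Y(w)=\sum_\chi c_\chi\,u^{\chi(w)}.$$
Distinct characters of a monoid are linearly independent, so the coefficients $c_\chi$ are unique.

Let $d$ be the pair of reverse arcs between two distinct vertices $v,v'$. Write $w_{/vv'}$ for the digraph $w$ with $v$ and $v'$ identified. Property 2 says that
\begin{equation}
\label{shift}
Y(w+d)-uY(w)=(1-u)\,Y(w_{/vv'}).
\end{equation}
The right side does not change when $w$ is replaced by $w+d$. Hence
$$c_\chi\,(u^{\chi(d)}-1)(u^{\chi(d)}-u)=0\qquad\text{for all }\chi.$$
If $c_\chi\ne0$, then $\chi(d)\le1$ for all pairs $v,v'$. So $\chi$ comes from a total preorder, and it is the ascent function of a cyclic partition $\pi$. This function determines $\pi$. Indeed, its values on pairs of reverse arcs give the blocks, and its values on directed triangles give their cyclic order. We write $c_\pi$ for $c_\chi$.

Equation (\ref{shift}) now says that $Y(w_{/vv'})$ is the sum of $c_\pi u^{\asc(\pi)}$ over those $\pi$ in which $v$ and $v'$ share a block. By linear independence, $c_\pi$ is unchanged when two vertices of one block are identified. We may thus shrink each block to a point. Isomorphism invariance then shows that $c_\pi=c_k$ depends only on $k=|\pi|$.

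Finally, property 3 gives $\sum_k S(n,k)(k-1)!\,c_k=q^n$ for all $n$, where $S(n,k)$ are the Stirling numbers of the second kind. This triangular system has the unique solution $c_k=(q)_k/(k-1)!$. The result follows from (\ref{Zcyc}).
\end{proof}

Let $\Delta_{r,t}$ be the triangle with $r$ arcs on each side in one direction and $t$ arcs on each side in the other. Formula (\ref{Zcyc}) gives
\begin{equation}
\label{tri}
Z_{\Delta_{r,t}}=q+3q(q-1)u^{r+t}+\tfrac12\,q(q-1)(q-2)\,(u^{2r+t}+u^{r+2t}).
\end{equation}
For the directed triangle this yields
$$\mathbf T_{\Delta_{1,0}}(x,y)=\tfrac12\,x(x+1)+\tfrac12\,y\,(x-1)^2 .$$
Awan and Bernardi already observed that $T^{(1)}$ can have negative and fractional coefficients. Theorems \ref{vertex} and \ref{expansion} show that no other choice avoids this.

\begin{cor}
\label{nogo}
Consider a family of polynomials on Eulerian digraphs. Suppose either that it extends $\Tut$ and its Potts form satisfies {\rm(\ref{V})}, or that its Potts form comes from an invariant as in Theorem \ref{expansion}. Then the family has both negative and non-integral coefficients. In particular, it does not count any objects by internal and external activity.
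\end{cor}

Some evaluations of $\mathbf T_G$ nevertheless count. For instance, $\mathbf T_G(1,1)=\Tut_G(1)$ is the number of oriented spanning trees rooted at any given vertex. The first item below extends Stanley's count of acyclic orientations, and is a special case of the reciprocity results of \cite{AB20}.

\begin{prop}
Let $G$ be Eulerian.
\begin{itemize}
\item[1.] If $G$ has no loops, then $\mathbf T_G(2,0)$ is the number of minimum feedback arc sets of $G$.
\item[2.] Let $B_G(q,u,v)=\sum_f u^{\asc(f)}v^{\des(f)}$, where $\des(f)$ counts the arcs along which $f$ decreases. The part of lowest degree of the coefficient of $q$ in $B_G(q,1-\alpha,1-\beta)$ is
$$\sum_T\alpha^{\,n-1-k(T)}\beta^{\,k(T)}.$$
Here $T$ runs over the spanning trees of the underlying graph, and $k(T)$ is the number of arcs of $T$ directed towards $s$.
\end{itemize}
\end{prop}

\begin{proof}
1. The coefficient of $u^{a(G)}$ in $Z_G$ is a sum over the maximum acyclic arc sets $F$. The term of $F$ is the number of colorings that ascend on all of $F$. By Stanley's reciprocity theorem for order polynomials \cite{Sta70}, each term equals $(-1)^n$ at $q=-1$. Now set $x=2$ and $y=0$ in the formula for $\mathbf T_G$.

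2. Let each arc be usable forwards with probability $\alpha$ and backwards with probability $\beta$, all independently. Both $\asc$ and $\des$ are invariant under rotation. The proofs of Lemma \ref{cyc} and of (\ref{Zcyc}) then show that the coefficient of $q$ is the probability that $s$ reaches every vertex. The terms of lowest degree of this probability come from the spanning trees.
\end{proof}

The sum in the second item is the polynomial of Murasugi and Stoimenow \cite{MS03}, which extends the Alexander polynomial of special alternating links. On Eulerian digraphs, the linear coefficient of $B$ thus contains both their polynomial and that of Perrot and Pham.

\section{An extension with non-negative coefficients}
\label{s:bridge}

Following \cite{PP16}, an arc $e$ of an Eulerian digraph is a \emph{bridge} if $G_{\backslash e}$ is not strongly connected. We call $G$ \emph{irreducible} if it has no loop, no bridge and no pair of reverse arcs.

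To keep the powers of $y$ out of the recursive formulas, we work with the reversed polynomial, as in (\ref{Th}). At $x=1$, the first three rules below are the recursive formulas of \cite{PP16} in this normalization.

\begin{theo}
\label{positive}
There is a unique family of polynomials $P_G(x,u)$, indexed by the Eulerian digraphs, such that:
\begin{itemize}
\item[1.] $P_G=P_{G_{\backslash e}}$ for every loop $e$;
\item[2.] $P_G=x\,P_{G_{/e}}$ for every bridge $e$;
\item[3.] $P_G=u\,P_{G_{\backslash\{e,e'\}}}+P_{G_{/\{e,e'\}}}$ for all reverse arcs $e,e'$ that are neither loops nor bridges;
\item[4.] $P_G=h_G(u)$ if $G$ is irreducible.
\end{itemize}
The polynomial $\mathbf t_G(x,y)=y^{a(G)-n+1}P_G(x,1/y)$ has non-negative integer coefficients. It satisfies $\mathbf t_G(1,y)=\Tut_G(y)$, and it equals $T_G(x,y)$ when $G$ is undirected. Moreover $P_G$ depends only on the circulations of $G$. In particular, $\mathbf t_G$ is unchanged when all arcs are reversed.
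\end{theo}

The point is that the result does not depend on the order in which the rules are applied. We first describe bridges by means of circulations. Two distinct arcs of a balanced digraph are \emph{partners} if every circulation takes the same value on both.

\begin{lem}
\label{partner}
An arc of an Eulerian digraph is a bridge if and only if it has a partner.
\end{lem}

\begin{proof}
If $e$ is a bridge, it is the only arc leaving some set $X$ of vertices. Exactly one arc $e'$ enters $X$, and $e'$ is a partner of $e$. Conversely, a partner of $e$ lies on no directed cycle of $G_{\backslash e}$. So $G_{\backslash e}$ is not strongly connected.
\end{proof}

In a balanced digraph that need not be connected, we call an arc a bridge if it has a partner.

\begin{proof}[Proof of Theorem \ref{positive}]
Uniqueness is clear, since the first three rules decrease the number of arcs.

For existence we work with all balanced digraphs. Put $q=(x-1)(1-u)/u$, and let $k(G)$ be the number of components of $G$. We construct $Y_G\in\mathbb Q(x,u)$ with the following properties.
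\begin{itemize}
\item[(L)] $Y_G=Y_{G_{\backslash e}}$ for every loop $e$.
\item[(B)] $Y_G=x(1-u)\,Y_{G_{/e}}$ for every bridge $e$.
\item[(D)] Formula (\ref{D}) holds for every pair of reverse arcs.
\item[(C)] $Y_G/q^{k(G)}$ depends only on the circulations of $G$.
\end{itemize}
When $e$ and $e'$ are loops, (D) follows from (L).

We use induction on the number of arcs. Suppose first that $G$ has no loop, no bridge and no pair of reverse arcs. Glue its components together at single vertices, in a tree-like way. This gives an Eulerian digraph $\widehat G$ with the same circulations, and we put $Y_G=q^{k(G)-1}R_{\widehat G}$. By Lemma \ref{lattice} this is well defined and satisfies (C).

Otherwise we define $Y_G$ by any applicable rule. We must show that two applicable rules give the same value. By induction, all four properties hold for digraphs with fewer arcs.

\emph{A loop and another rule.} Deleting the loop leaves the other rule applicable. Applying the other rule leaves the loop a loop. The two orders therefore give the same value.

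\emph{Two pairs of reverse arcs that are not loops.} If the pairs share an arc, the two remaining arcs are parallel, and the two expansions are isomorphic term by term. If the pairs are disjoint, each is still a pair of reverse arcs, possibly loops, after the other is deleted or contracted. Expanding both pairs gives the same four terms in either order.

\emph{Two bridges $e$ and $f$.} The circulations of $G_{/e}$ are the restrictions of those of $G$. Suppose that $e$ and $f$ are partners. Then $G_{/e}$ and $G_{/f}$ have the same circulations once $f$ is matched with $e$. They also have the same number of components, so (C) applies. If $e$ and $f$ are not partners, each keeps a partner when the other is contracted. Both orders then give $x^2(1-u)^2Y_{G_{/\{e,f\}}}$.

\emph{A bridge $e$ and reverse arcs $f,f'$ that are not loops.} The indicator vector of $\{f,f'\}$ is a circulation. So $e$ belongs to $\{f,f'\}$ if and only if its partners do.

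Suppose that $e\notin\{f,f'\}$. Circulations of $G_{\backslash\{f,f'\}}$ extend by zero to $G$, and circulations of $G_{/\{f,f'\}}$ lift to $G$. Hence $e$ is a bridge of both digraphs. Also $f$ and $f'$ are reverse in $G_{/e}$. The two rules therefore commute.

Suppose now that $e=f$, so that $f'$ is its partner. The ends of $f$ lie in different components of $G_{\backslash\{f,f'\}}$, for otherwise some directed cycle would contain $f$ and avoid $f'$. Thus $G_{\backslash\{f,f'\}}$ has the same circulations as $H=G_{/\{f,f'\}}$, and one more component. By (C), rule (D) gives
$$(uq+1-u)\,Y_H=x(1-u)\,Y_H.$$
Rule (B) gives the same value, because $G_{/f}$ is $H$ with one more loop.

So $Y_G$ is well defined. It remains to check (C). Loops, partners and pairs of reverse non-loop arcs can be recognized from the circulations. The circulations also determine those of the resulting minors, and whether a deletion increases the number of components. Hence (C) passes from the minors to $G$, and the induction is complete.

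For Eulerian $G$, put $P_G=Y_G/(1-u)^{n-1}$. Deleting two reverse arcs that are not bridges leaves $G$ connected. Rules 1 to 4 now follow from the construction and Lemma \ref{rel}. They show by induction that $P_G\in\mathbb N[x,u]$, and (C) shows that $P_G$ depends only on the circulations. Reversing all arcs changes neither the circulations nor $a(G)$.

To see that $P_G(1,u)=h_G(u)$, it suffices to check rules 1 to 3 for $h$ with $x=1$. Rule 1 is clear. Rule 3 follows by taking the coefficient of $q$ in (\ref{D}) for $Z$, and using Lemma \ref{rel}. For rule 2, place the sink at $e^-$. The bridge $e$ is the only arc leaving some set that contains $e^-$, so it must be open. Hence $R_G=(1-u)R_{G_{/e}}$, which gives $h_G=h_{G_{/e}}$.

Since $P_G$ has non-negative coefficients, its degree in $u$ is that of $h_G$. By (\ref{Th}), $\mathbf t_G$ is a polynomial and $\mathbf t_G(1,y)=\Tut_G(y)$. Finally, for a connected undirected graph with $m$ edges, rules 1 to 3 are the usual recursive definition of $u^{m-n+1}T_G(x,1/u)$.
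\end{proof}

Rule 4 is the least possible choice, in the following sense. Let $P'$ be a family with non-negative coefficients that satisfies rules 1 to 3 and $P'_G(1,u)=h_G(u)$. Then $P'_G\ge P_G$ for all $x\ge1$ and $u\ge0$. This is clear on irreducible digraphs, and the rules preserve the inequality.

A directed cycle on $n$ vertices has $\mathbf t=x^{n-1}$. Expanding the three pairs of reverse arcs of $\Delta_{2,1}$ gives
$$\mathbf t_{\Delta_{2,1}}(x,y)=x^2+3xy+2y^2+y^3 .$$
The digraph $\Delta_{2,0}$ is irreducible, and $\mathbf t_{\Delta_{2,0}}=(1+y)^2$.

\section{The ideal generated by the vertex contractions}
\label{s:ideal}

In this section graphs are undirected, and $\overline H$ denotes $H$ without its loops. The following is Conjecture 2 of \cite{PP16}, strengthened from rational to integer coefficients.

\begin{theo}
Let $G$ be a connected graph with at least two vertices. Let $s$ be a vertex, and let $N$ be the set of its neighbors other than $s$. Then $T_G(x,y)$ lies in the ideal $I$ of $\mathbb Z[x,y]$ generated by the polynomials $T_{\overline{G_{/W\cup\{s\}}}}(x,y)$ with $\emptyset\ne W\subseteq N$.
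\end{theo}

\begin{proof}
For a graph $K$ with $k(K)\geq 1$ components, put $\tau(K)=(x-1)^{k(K)-1}T_K(x,y)$. Each loop contributes a factor $y$ to $\tau$. Adding $j$ parallel edges between distinct vertices $v,v'$ changes $\tau(K)$ into
\begin{equation}
\label{bundle}
\tau(K)+[j]\,\tau(K_{/\{v,v'\}}),\qquad [j]=1+y+\dots+y^{j-1}.
\end{equation}
This follows from the subgraph expansion of $T_K$, whether or not $v$ and $v'$ lie in the same component.

Let $H=G-s$, and let $j_v$ be the number of edges between $s$ and $v\in N$. For $\emptyset\ne W\subseteq N$, put $U_W=\tau(\overline{H_{/W}})$. The graph $\overline{G_{/W\cup\{s\}}}$ is obtained from $\overline{H_{/W}}$ by joining the new vertex to each $v\in N\setminus W$ with $j_v$ edges. Applying (\ref{bundle}) to these bundles one at a time gives
$$T_{\overline{G_{/W\cup\{s\}}}}=U_W+\sum_{W\subsetneq W'\subseteq N}y^{\ell(W,W')}\prod_{v\in W'\setminus W}[j_v]\cdot U_{W'},$$
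where $\ell(W,W')\ge0$ counts the loops created by the identification. By downward induction on $W$, every $U_W$ lies in $I$.

Now apply (\ref{bundle}) to the bundles at $s$ in $G$ itself. Up to a factor $y$ for each loop at $s$, the polynomial $T_G$ equals
$$(x-1)\,\tau(H)+\sum_{\emptyset\ne W\subseteq N}\ \prod_{v\in W}[j_v]\cdot\tau(H_{/W}).$$
Each $\tau(H_{/W})$ is a power of $y$ times $U_W$. Moreover $H=H_{/\{v\}}$ for any $v\in N$, and $N$ is not empty. So all the terms lie in $I$.
\end{proof}

\section{Some open problems}
\label{s:open}

The level generating function of an Eulerian digraph has two extensions to two variables, $\mathbf T_G$ and $\mathbf t_G$. Both agree with the Tutte polynomial on undirected graphs. The first is forced by vertex contraction and by subgraph expansion. The second has non-negative integer coefficients, but ignores $x$ on irreducible digraphs.

The consistency proof of Theorem \ref{positive} still works if rule 4 is replaced by any other polynomial that depends only on the circulations. Corollary \ref{nogo} limits the properties that such a choice can have, but it leaves the following question open.

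\begin{ques}
Is there a natural statistic on the recurrent configurations of an irreducible digraph whose joint distribution with the level does not depend on the sink, and which could serve in rule 4?
\end{ques}

For undirected graphs, the coefficients of $T_G(1,y)$ are log-concave by a theorem of Huh \cite{Huh15}. This fails for Eulerian digraphs. Indeed, (\ref{tri}) gives $R_{\Delta_{4,1}}=1-3u^5+u^6+u^9$, so
$$h_{\Delta_{4,1}}(u)=1+2u+3u^2+4u^3+5u^4+3u^5+2u^6+u^7,$$
and $3^2<5\cdot2$. We could neither prove nor refute two weaker statements.

\begin{ques}
Is $\Tut_G(y)$ unimodal for every Eulerian digraph $G$? Are the partial sums of the coefficients of $h_G(u)$ log-concave?
\end{ques}

\end{document}
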